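\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nul}{null}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range in the homological criterion for freeness]{The sharp range in the homological criterion for freeness of multi-arrangements}
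\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale proved that a multi-arrangement $(\A,\m)$ is free exactly when all higher cohomology modules $H^k$ of its derivation complex vanish. We determine how many of these modules must be examined. If $\A$ has rank $r$, it suffices to consider $k\le r-2$ with $k^2+k-1\le|\m|-r$. Moreover, $H^k$ vanishes for every multiplicity unless $|\A|-r\ge\min\{k^2+k-1,\binom{k+2}{2}\}$. In characteristic zero both thresholds are attained for every $k$. The proofs rest on an identification of $H^k$ with $\Ext^k_S(\Omega^1(\A,\m),S)$, which we establish for logarithmic forms of all orders. It yields exact formulas for the projective dimensions of the logarithmic modules and a sharp upper bound for that of $\Omega^1(\A,\m)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be an $\ell$-dimensional vector space over a field $\kk$ and let $S=\mathrm{Sym}(V^*)$. A multi-arrangement $(\A,\m)$ consists of a finite set $\A$ of hyperplanes $H=\ker\alpha_H$ in $V$ and a positive integer $\m(H)$ for each of them. It is called simple if $\m\equiv1$, and we put $|\m|=\sum_H\m(H)$. Following Ziegler~\cite{Ziegler}, one associates to it the module $D(\A,\m)$ of derivations $\theta$ of $S$ such that $\alpha_H^{\m(H)}$ divides $\theta(\alpha_H)$ for all $H$, and one calls $(\A,\m)$ free when this module is free. The dual of $D(\A,\m)$ is the module $\Omega^1(\A,\m)$ of logarithmic one-forms.

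Starting from modules of Brandt and Terao~\cite{BT}, DiPasquale~\cite{DiP} assembled the \emph{derivation complex} $\cD^\bullet=\cD^\bullet(\A,\m)$, whose zeroth cohomology is $D(\A,\m)$. Using a theorem of Schenck and Stiller~\cite{SS}, he proved that $(\A,\m)$ is free if and only if $H^k(\cD^\bullet)=0$ for all $k>0$, and that local freeness corresponds to these modules having finite length~\cite[Theorem~1.1]{DiP}. Our main result shows that only about $\sqrt{|\m|-r}$ of these conditions are needed, where $r$ is the rank of $\A$, and it gives the exact thresholds. Put
\[
\nu_k=\min\left\{k^2+k-1,\binom{k+2}{2}\right\},
\]
so that $\nu_1=1$, $\nu_2=5$, and $\nu_k=\binom{k+2}{2}$ for $k\ge3$.

\begin{thm}[Sharp homological criterion]\label{thm:main}
Let $(\A,\m)$ be a multi-arrangement of rank $r$ over any field. Call an integer $k\ge1$ \emph{relevant} if
\[
\mathrm{(a)}\ \ k\le r-2,\qquad \mathrm{(b)}\ \ \nu_k\le|\A|-r,\qquad \mathrm{(c)}\ \ k^2+k-1\le|\m|-r.
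\]
\begin{enumerate}
\item $(\A,\m)$ is free if and only if $H^k(\cD^\bullet)=0$ for every relevant $k$. If $\A$ is essential, then $(\A,\m)$ is locally free if and only if $H^k(\cD^\bullet)$ has finite length for every relevant $k$.
\item If $k\ge1$ violates \textup{(a)} or \textup{(b)}, then $H^k(\cD^\bullet)=0$.
\end{enumerate}
None of the three inequalities can be strengthened:
\begin{enumerate}
\setcounter{enumi}{2}
\item Let $\kk$ have characteristic zero, and let $k\ge1$ and $r\ge k+2$. There are a multi-arrangement of rank $r$ with equality in \textup{(b)} and a simple arrangement of rank $r$ with equality in \textup{(c)}, for each of which $H^k(\cD^\bullet)$ is the only non-zero higher cohomology module.
\end{enumerate}
\end{thm}

We also bound the polynomial degrees that must be inspected (Corollary~\ref{cor:finite}). The first step in the proof is to find out what the cohomology of $\cD^\bullet$ is when it does not vanish. The construction of $\cD^\bullet$ applies equally to logarithmic $p$-vector fields and gives complexes $\cD_p^\bullet$, with $\cD_1^\bullet=\cD^\bullet$ (Definition~\ref{defn:complex}).

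\begin{thm}\label{thm:ext}
For $1\le p\le\ell$ and $k\ge0$ there is an isomorphism of graded modules
\[
H^k(\cD_p^\bullet(\A,\m))\cong\Ext^k_S(\Omega^p(\A,\m),S).
\]
In particular, for $\ell\ge2$,
\begin{align*}
\pdim\Omega^1(\A,\m)&=\max\{k:H^k(\cD^\bullet)\ne0\},\\
\pdim D(\A,\m)&=\max\{k:H^k(\cD^\bullet_{\ell-1})\ne0\}.
\end{align*}
\end{thm}

In~\cite[\S~3]{DiP} the cohomology of $\cD^\bullet$ provides an upper bound for $\pdim D(\A,\m)$. For simple arrangements, M\"ucksch~\cite{Mucksch} has described this projective dimension using a different invariant, the lattice sheaf cohomology of Yuzvinsky~\cite{Yuz}. Theorem~\ref{thm:ext} is modeled on the theorem of Allday, Franz, and Puppe~\cite{AFP} which expresses the cohomology of the Atiyah--Bredon complex of a torus action by Ext modules.

Theorems~\ref{thm:main} and~\ref{thm:ext} together show that $\pdim\Omega^1(\A,\m)\ge k\ge1$ forces $|\A|\ge r+\nu_k$, and that this is sharp. In particular
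\[
\pdim\Omega^1(\A,\m)\le\sqrt{2(|\A|-r)}.
\]
The only earlier upper bound we know for arbitrary multi-arrangements is $r-2$, which comes from reflexivity. For the simple arrangement of a graph on $\ell$ vertices, Abe and Murai~\cite{AM} recently proved the bound $\ell/2-1$. Their bound is specific to graphs and does not follow from ours.

After fixing notation in \S~\ref{sec:prelim}, we prove Theorem~\ref{thm:ext} in \S~\ref{sec:ext}. Parts (2), (1), and (3) of Theorem~\ref{thm:main} are proved in \S~\ref{sec:bound}, \S~\ref{sec:first}, and \S~\ref{sec:extremal}, respectively.

\subsection{Examples}

\begin{exm}
If $|\A|\le r+4$, the free multiplicities on $\A$ are determined by $H^1(\cD^\bullet)$ alone. If $|\A|\le r+9$, they are determined by $H^1$ and $H^2$. This holds in every rank.
\end{exm}

\begin{exm}
Recall that $(\A,\m)$ is tame if $\pdim\Omega^p(\A,\m)\le p$ for all $p$; see~\cite{Abe}. In $\kk^4$ only $p=1$ is in question, so every multi-arrangement supported on at most eight hyperplanes in $\kk^4$ is tame. A non-tame arrangement of nine hyperplanes appears in~\cite{CDFV}.
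\end{exm}

\begin{exm}
Place variables $y_1,\ldots,y_n$ around a circle. Take the hyperplanes defined by the sums of between $1$ and $n-2$ consecutive variables, together with $y_1+\cdots+y_n$. This arrangement has $(n-1)^2$ hyperplanes, and we will see that its only higher cohomology is $H^{n-2}(\cD^\bullet)\cong\kk$. By Theorem~\ref{thm:main}, a simple arrangement of any rank with fewer than $(n-1)^2$ hyperplanes is free once $H^1,\ldots,H^{n-3}$ vanish.
\end{exm}

\section{Preliminaries}\label{sec:prelim}

We fix $(\A,\m)$. Sub-arrangements always carry the restricted multiplicity, which we often omit from the notation. Let $L$ be the lattice of intersections of hyperplanes of $\A$, ordered by reverse inclusion, and let $L_k$ be the set of flats $X$ of rank (codimension) $r(X)=k$. The closed sub-arrangement $\A_X$ consists of the hyperplanes containing $X$, so that $\A_{X\wedge Y}=\A_X\cap\A_Y$. The rank $r(\B)$ of $\B\subseteq\A$ is that of the intersection of its members. We call $\A$ essential if $r(\A)=\ell$, and $(\A,\m)$ locally free if $\A_X$ is free whenever $\A_X\ne\A$.

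Put $\nul(\A)=|\A|-r(\A)$. Deleting a hyperplane lowers the rank by at most one. Hence neither $\nul(\A)$ nor $|\m|-r(\A)$ increases on passing to a sub-arrangement.

Constant forms and constant vector fields have degree zero. We write $S_+$ for the homogeneous maximal ideal and $M^*=\Hom_S(M,S)$. If $M$ is graded and reflexive of rank $s$, the integer $c_1(M)$ is defined by $(\bigwedge^sM)^{**}\cong S(c_1(M))$.

\subsection{Logarithmic modules}
Let $\Q=\prod_H\alpha_H^{\m(H)}$. The module $\Omega^p(\A,\m)$ consists of the rational $p$-forms $\omega$ such that $\Q\omega$ is polynomial and $d\alpha_H\wedge\omega$ has no pole along $H$, for all $H\in\A$. The module $D^p(\A,\m)$ consists of the elements of $S\otimes\bigwedge^pV$ whose contraction with each $d\alpha_H$ is divisible by $\alpha_H^{\m(H)}$. These modules are reflexive and dual to each other under the natural pairing, and $\Omega^{\ell-1}(\A,\m)$ is isomorphic to a shift of $D(\A,\m)=D^1(\A,\m)$; see~\cite{Ziegler} and~\cite[\S~2]{Abe}. At the generic point of $H=\{x_1=0\}$, the forms $dx_1/x_1^{\m(H)},dx_2,\ldots,dx_\ell$ are a basis of $\Omega^1$. Therefore $c_1(\Omega^1(\A,\m))=|\m|$.

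For fixed $p$ we abbreviate $\Omega(\B)=\Omega^p(\B,\m|_\B)$, $\Omega_X=\Omega(\A_X)$, and $\Omega=\Omega(\A)$. The module $\Omega(\B)$ consists of the elements of $\Omega$ with no pole along any member of $\A\setminus\B$. Consequently, for any prime $P\subset S$,
\begin{equation}\label{eq:local}
\Omega(\B)\cap\Omega(\B')=\Omega(\B\cap\B'),\qquad \Omega(\B)_P=\Omega(\B\cap\A_{X(P)})_P,
\end{equation}
where $X(P)$ is the intersection of the $H\in\A$ with $\alpha_H\in P$.

For $X\in L_k$, the forms $\alpha_H$ with $H\in\A_X$ generate a prime ideal $I(X)$ and a polynomial subring $S_X\subseteq S$ in $k$ variables. Say that a module is \emph{defined over $X$} if it has the form $S\otimes_{S_X}M'$, with $M'$ finitely generated and graded. If $\B\subseteq\A_X$, the conditions defining $\Omega(\B)$ involve only $S_X$. So $\Omega(\B)$ is obtained by flat base change from the reflexive $S_X$-module of those of its elements whose coefficients lie in the fraction field of $S_X$. This is compatible with inclusions, so sums and quotients of such modules are also defined over $X$. Reflexivity over $S_X$ for $X=\bigcap_{H\in\B}H$ gives
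\begin{equation}\label{eq:refl}
\pdim\Omega(\B)\le\max\{0,r(\B)-2\}.
\end{equation}

\begin{lem}\label{lem:CM}
Let $M\ne0$ be defined over $X\in L_k$. Then $M_{I(X)}\ne0$. If moreover $M_P=0$ for all primes $P\not\supseteq I(X)$, then $I(X)$ is the only associated prime of $M$, and $\Ext^i_S(M,S)\ne0$ exactly for $i=k$. In particular $\pdim M=k$.
\end{lem}
\begin{proof}
Write $M=S\otimes_{S_X}M'$. By Nakayama's lemma $M/I(X)M$ is a non-zero free $S/I(X)$-module, which proves the first claim. Under the additional hypothesis a power of $I(X)$ kills $M$, so $M'$ has finite length. The remaining claims follow by flat base change.
\end{proof}

\subsection{The derivation complex}
For $p=1$ the following is the complex of~\cite[\S~3]{DiP}, where $E_X$ is denoted by $D_k(\A_X,\m_X)$.

\begin{defn}\label{defn:complex}
The complex $\cD_p^\bullet(\A)$ has terms $\cD^k_p(\A)=\bigoplus_{X\in L_k}E_X$ for $k\ge0$. Its summands and differentials are defined recursively. Set $E_V=S\otimes\bigwedge^pV$, and use as an augmentation the inclusion $\delta^{-1}$ of $\cD_p^{-1}(\A):=D^p(\A,\m)$ in $E_V$. For $X\in L_k$ with $k\ge1$, set
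\[
E_X=\coker\left(\delta^{k-2}:\cD_p^{k-2}(\A_X)\to\cD_p^{k-1}(\A_X)\right).
\]
The $X$-component of $\delta^{k-1}$ is the projection $\cD_p^{k-1}(\A)\to\cD_p^{k-1}(\A_X)$ followed by the quotient map. Cohomology is always taken without the augmentation.
\end{defn}

Thus $E_X$ is a quotient of the sum of the $E_Y$ with $Y<X$ and $r(Y)=r(X)-1$. In particular, every $E_X$ is generated in degree zero.

\section{The cohomology of the derivation complex}\label{sec:ext}

In this section $p$ is arbitrary. We filter logarithmic forms by the rank of their polar locus, as Brion and Vergne~\cite{BV} do for rational functions. Put
\[
F_k=\sum_{r(X)\le k}\Omega_X,\qquad N_X=\Omega_X\Big/\sum_{Y<X}\Omega_Y.
\]
Then $0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_{r(\A)}=\Omega$, and $N_V=F_0$ is the module of polynomial $p$-forms.

\begin{prop}\label{prop:filtration}
For $X\in L_k$, the module $N_X$ is either zero or satisfies all the conclusions of Lemma~\ref{lem:CM}. The natural map $\bigoplus_{X\in L_k}N_X\to F_k/F_{k-1}$ is an isomorphism.
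\end{prop}
\begin{proof}
The module $N_X$ is defined over $X$. If $P\not\supseteq I(X)$, then $X\wedge X(P)<X$, so $(N_X)_P=0$ by~\eqref{eq:local}. This proves the first statement.

The natural map is surjective. If its kernel were non-zero, it would have an associated prime $P=I(X)$ with $X\in L_k$. By~\eqref{eq:local} we have $(\Omega_Y)_P=(\Omega_{Y\wedge X})_P$ for all $Y$. Hence
\[
(F_k)_P=(\Omega_X)_P,\qquad (F_{k-1})_P=\sum_{Y<X}(\Omega_Y)_P,
\]
and $(N_{X'})_P=0$ for all other $X'\in L_k$. So the map is an isomorphism at $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Consider the spectral sequence of graded modules
\[
\mathbf E_1^{a,b}=\Ext_S^{a+b}(F_a/F_{a-1},S)\ \Longrightarrow\ \Ext_S^{a+b}(\Omega,S)
\]
associated to the filtration. By Proposition~\ref{prop:filtration} it is concentrated in the row $b=0$. This row is therefore a complex $C^\bullet(\A)$ with
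\[
C^k(\A)=\bigoplus_{X\in L_k}\Ext^k_S(N_X,S),\qquad H^k(C^\bullet(\A))\cong\Ext^k_S(\Omega,S).
\]
The edge map $\Omega^*\to C^0(\A)=F_0^*$ is the inclusion of $D^p(\A,\m)$ in $S\otimes\bigwedge^pV$. We use it as an augmentation $C^{-1}\to C^0$.

We check that $C^\bullet$ obeys the recursion of Definition~\ref{defn:complex}. Let $X\in L_k$ with $k\ge1$. The inclusion $\Omega_X\subseteq\Omega$ respects the filtrations. It induces a map of complexes $C^\bullet(\A)\to C^\bullet(\A_X)$, which is the projection onto the summands indexed by $Y\le X$. Thus the $X$-component of the differential of $C^\bullet(\A)$ is this projection followed by the last differential of $C^\bullet(\A_X)$. By~\eqref{eq:refl}, $\Ext^i_S(\Omega_X,S)=0$ for $i\ge\max\{1,k-1\}$. Hence
\[
C^{k-2}(\A_X)\to C^{k-1}(\A_X)\to\Ext^k_S(N_X,S)\to0
\]
is exact, where for $k=1$ the first map is the augmentation. Induction on $k$ now gives isomorphisms
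\begin{equation}\label{eq:EX}
E_X\cong\Ext^k_S(N_X,S)\qquad(X\in L_k)
\end{equation}
which commute with the differentials. So $\cD_p^\bullet\cong C^\bullet$.

Finally, the projective dimension of a non-zero finitely generated graded module $M$ is the largest $k$ with $\Ext^k_S(M,S)\ne0$. Taking $p=1$ and $p=\ell-1$ gives the two formulas.
\end{proof}

\section{A sharp bound on projective dimension}\label{sec:bound}

From now on $p=1$. Our tool in this section is a partial fraction decomposition for logarithmic one-forms.

\begin{lem}\label{lem:glue}
Let $\A=\A_Y\cup\B$, where $Y\in L$. Suppose that every $X\in L_2$ with $|\A_X|\ge3$ satisfies $\A_X\subseteq\A_Y$ or $\A_X\subseteq\B$. Then $\Omega=\Omega_Y+\Omega(\B)$. In particular, if $\A=\A_Y\cup\A_Z$ with $Y,Z\in L$, then $\Omega=\Omega_Y+\Omega_Z$.
\end{lem}
\begin{proof}
For $X\in L$ define $R_X$ by the exact sequence
\[
0\to\Omega(\B\cap\A_{X\wedge Y})\to\Omega_{X\wedge Y}\oplus\Omega(\B\cap\A_X)\to\Omega_X\to R_X\to0.
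\]
We prove $R_X=0$ by induction on $j=r(X)$. This is clear if $\A_X$ is contained in $\A_Y$ or in $\B$. For $j\le2$ the only other case is that $\A_X$ consists of two hyperplanes, say $x_1=0$ and $x_2=0$, with multiplicities $a$ and $b$. Then $\Omega_X$ has basis $dx_1/x_1^a,dx_2/x_2^b,dx_3,\ldots,dx_\ell$, and again $R_X=0$.

Suppose $j\ge3$ and $X\wedge Y<X$. By~\eqref{eq:refl}, the first three modules in the sequence have projective dimension at most $j-3$, $j-2$, and $j-2$, respectively. Hence $\pdim R_X\le j-1$. On the other hand, $R_X$ is defined over $X$, and for $P\not\supseteq I(X)$ we have $(R_X)_P=(R_{X\wedge X(P)})_P=0$ by induction. Lemma~\ref{lem:CM} forces $R_X=0$.

For the last statement, note that among three hyperplanes containing $X\in L_2$, two lie in the same one of $\A_Y$ and $\A_Z$. That closed sub-arrangement then contains $\A_X$.
\end{proof}

\begin{lem}\label{lem:size}
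Let $X\in L_k$ with $E_X\ne0$. Then $\A_X\setminus\A_Y$ has rank $k$ for every $Y<X$, and $|\A_X|\ge\binom{k+1}{2}$.
\end{lem}
\begin{proof}
Let $Z$ be the intersection of the members of $\A_X\setminus\A_Y$. Lemma~\ref{lem:glue} gives $\Omega_X=\Omega_Y+\Omega_Z$. Since $N_X\ne0$ by~\eqref{eq:EX}, we must have $Z=X$. If $k\ge1$, Definition~\ref{defn:complex} provides a flat $Y<X$ of rank $k-1$ with $E_Y\ne0$. Then $|\A_X|\ge|\A_Y|+k$, and the inequality follows by induction.
\end{proof}

For a flat $Y$ and a subset $\cC\subseteq\A\setminus\A_Y$, put $T_Y(\cC)=\Omega(\A_Y\cup\cC)/\Omega_Y$.

\begin{lem}\label{lem:quot}
We have $\pdim T_Y(\cC)\le\max\{1,r(\cC)-2\}$.
\end{lem}
\begin{proof}
We may assume $\cC\ne\emptyset$ and $\A=\A_Y\cup\cC$. Let $Z$ be the intersection of the members of $\cC$. By Lemma~\ref{lem:glue} and~\eqref{eq:local}, $T_Y(\cC)\cong\Omega_Z/\Omega_{Y\wedge Z}$. Since $Y\wedge Z<Z$, the bound follows from~\eqref{eq:refl}.
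\end{proof}

By Theorem~\ref{thm:ext}, the next result implies Theorem~\ref{thm:main}(2).

\begin{thm}\label{thm:pdim}
If $\pdim\Omega^1(\A,\m)\ge k\ge1$, then $r(\A)\ge k+2$ and $\nul(\A)\ge\nu_k$.
\end{thm}
\begin{proof}
The first inequality is~\eqref{eq:refl}. If $\nul(\A)=0$, the forms $\alpha_H$ are independent and $(\A,\m)$ is free. This settles $k=1$, so let $k\ge2$. Replacing $\A$ by a closed sub-arrangement, we may assume that $\pdim\Omega_X<k$ whenever $\A_X\ne\A$. We still have $r=r(\A)\ge k+2$.

\emph{Step 1: there is a flat $W\in L_{k+1}$ with $|\A_W|\ge\binom{k+1}{2}+k$.}
If $E_W\ne0$ for some $W\in L_{k+1}$, this follows from Lemma~\ref{lem:size}. Otherwise $\cD^j=0$ for all $j>k$, and Theorem~\ref{thm:ext} shows that $\delta^{k-1}$ is not surjective. If each $Z\in L_{k-1}$ lay below at most one $X\in L_k$ with $E_X\ne0$, then $\delta^{k-1}$ would be a direct sum of surjections. So there are distinct $X,X'\in L_k$, with $E_X\ne0$ and $E_{X'}\ne0$, above a common $Z\in L_{k-1}$. The flat $W=X\cap X'$ has rank $k+1$, and Lemma~\ref{lem:size} gives
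\[
|\A_W|\ge|\A_X|+|\A_{X'}\setminus\A_Z|\ge\binom{k+1}{2}+k.
\]

\emph{Step 2: the hyperplanes outside a flat of rank $r-1$.}
Choose $Y\in L_{r-1}$ with $Y\ge W$, and put $\cC=\A\setminus\A_Y$. Since $\nul(\A_Y)\ge\nul(\A_W)\ge\binom{k+1}{2}-1$, we have
\begin{equation}\label{eq:count}
\nul(\A)=\nul(\A_Y)+|\cC|-1\ge\binom{k+1}{2}+|\cC|-2.
\end{equation}
As $\pdim\Omega_Y<k\le\pdim\Omega$, we have $\pdim T_Y(\cC)\ge k$. Lemma~\ref{lem:quot} then gives $|\cC|\ge r(\cC)\ge k+2$. For $k=2$, inequality~\eqref{eq:count} now yields $\nul(\A)\ge5$. If $|\cC|\ge k+3$, it yields $\nul(\A)\ge\binom{k+2}{2}$.

\emph{Step 3: the remaining case, $k\ge3$ and $|\cC|=k+2$.}
Write $\cC=\{H_1,\ldots,H_{k+2}\}$. The defining forms $\alpha_1,\ldots,\alpha_{k+2}$ are linearly independent. Choose $v\in Y$ outside $\bigcap_{H\in\A}H$, so that $\A_Y$ consists of the hyperplanes containing $v$, and scale so that $\alpha_i(v)=1$. Put $H_{ij}=\ker(\alpha_i-\alpha_j)$, and let $\cG$ consist of $\cC$ and those $H_{ij}$ which belong to $\A$. If all $H_{ij}$ belong to $\A$, then $\nul(\A)\ge\nul(\cG)=\binom{k+2}{2}$ and we are done. We assume $H_{12}\notin\A$ and derive a contradiction.

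Let $X\in L_2$ with $|\A_X|\ge3$ and $\A_X\not\subseteq\A_Y$. Then $\A_X$ has at most one member in $\A_Y$ and at most two in $\cC$. Hence $\A_X=\{H_i,H_j,H_{ij}\}\subseteq\cG$ for some $i,j$. Lemma~\ref{lem:glue} gives $\Omega=\Omega_Y+\Omega(\cG)$.

For $i=1,2$, let $\cG_i$ be the closed sub-arrangement of $\cG$ whose forms lie in the span of the $\alpha_j$ with $j\ne i$. Since $H_{12}\notin\cG$, we have $\cG=\cG_1\cup\cG_2$, and Lemma~\ref{lem:glue} gives $\Omega(\cG)=\Omega(\cG_1)+\Omega(\cG_2)$. It follows that $\Omega=\Omega(\A\setminus\{H_1\})+\Omega(\A\setminus\{H_2\})$. So there is an exact sequence
\[
0\to T_Y(\cC\setminus\{H_1,H_2\})\to T_Y(\cC\setminus\{H_1\})\oplus T_Y(\cC\setminus\{H_2\})\to T_Y(\cC)\to0.
\]
Since $k\ge3$, Lemma~\ref{lem:quot} bounds the projective dimensions of the first two terms by $k-2$ and $k-1$. Hence $\pdim T_Y(\cC)\le k-1$, contrary to Step 2.
\end{proof}

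\section{The first obstruction to freeness}\label{sec:first}

We now show that a non-free multi-arrangement must have non-zero cohomology early in the complex, and also in low polynomial degree.

\begin{thm}\label{thm:first}
Suppose $(\A,\m)$ has rank $r$ and is not free. Put
\[
k=\min\{i\ge1:H^i(\cD^\bullet)\ne0\},\qquad e=\min\{i+d:i\ge1,\ H^i(\cD^\bullet)_d\ne0\}.
\]
Then $e\ge k$ and $(k+1)e\le|\m|-r+1$.
\end{thm}

We use the syzygy theorem of Evans and Griffith~\cite{EG}: over a regular local ring containing a field, a non-free $j$-th syzygy module has rank at least $j$. The next proposition supplements it with a bound on $c_1$. The dimension count in the proof is of the kind used for linear syzygies by Eisenbud and Koh~\cite{EK} and by Green~\cite{Green}.

\begin{prop}\label{prop:c1}
Let $\kk$ be algebraically closed. Let $M\ne0$ be a finitely generated graded reflexive $S$-module of rank $s$ with no non-zero graded free summand. Put
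\[
k=\min\{i\ge1:\Ext^i_S(M,S)\ne0\},\quad e=\min\{i+d:i\ge1,\ \Ext^i_S(M,S)_d\ne0\}.
\]
Then $s\ge k+1$ and $c_1(M)\ge se+k$.
\end{prop}
\begin{proof}
Let $(G^\bullet,\partial)$ be the dual of the minimal graded free resolution of $M$. The sequence $0\to M^*\to G^0\to\cdots\to G^k$ is exact, and $M^*$ is not free. The syzygy theorem, applied at $S_+$, gives $s\ge k+1$.

We claim that $G^i$ vanishes in degrees less than $e-i$, for all $i\ge0$. Use descending induction on $i$. Suppose $g\in G^i$ is a non-zero homogeneous element of least degree $d$, and $d<e-i$. Then $\partial g\in(S_+G^{i+1})_d=0$, while $g\notin S_+G^i$. For $i\ge1$ this gives $\Ext^i_S(M,S)_d\ne0$, contrary to the definition of $e$. For $i=0$ it gives a surjection from $M$ onto a shift of $S$, and hence a free summand. This proves the claim.

Put $W^i=G^i_{e-i}$. This space is spanned by part of a basis of $G^i$, and $\partial$ maps it to $S_1\otimes W^{i+1}$. For $0\le i<k$ every cocycle in $G^i$ lies in $S_+G^i$, so $\partial$ is injective on $W^i$. Evaluation at $v\in V$ gives maps $\partial_v:W^i\to W^{i+1}$, linear in $v$, with $\partial_v\partial_v=0$. Let $0\ne w\in W^0$. By the injectivity just noted, the alternating multilinear map
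\[
(v_1,\ldots,v_k)\longmapsto\partial_{v_k}\cdots\partial_{v_1}w
\]
is non-zero. It factors through $\bigwedge^k(V/\Lambda_w)$, where $\Lambda_w=\{v\in V:\partial_vw=0\}$. Therefore
\begin{equation}\label{eq:Lambda}
\dim\Lambda_w\le\ell-k\qquad\text{for all }0\ne w\in W^0.
\end{equation}

Fix a point $0\ne x\in V$ at which $M$ is locally free, and put $U=\{w\in W^0:\partial_xw=0\}$. The kernel of $G^0\to G^1$ on the fibers at $x$ is dual to the fiber of $M$, so $\dim U\le s$. Consider the closed set
\[
\Gamma=\{([w],[v])\in\PP(U)\times\PP(V/\kk x):\partial_vw=0\},
\]
where $\PP$ denotes the space of one-dimensional subspaces. By~\eqref{eq:Lambda}, either $\Gamma$ is empty or
\begin{equation}\label{eq:Gamma}
\dim\Gamma\le(s-1)+(\ell-k-2).
\end{equation}

The non-free locus of $M$ has codimension at least three, so a general line $\lambda\subset\PP(V)$ through $[x]$ avoids it. By the claim, $M$ is generated in degrees at most $-e$. Hence
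\[
\widetilde M(-e)|_\lambda\cong\bigoplus_{j=1}^s\cO_\lambda(a_j),\qquad a_j\ge0,\qquad\sum_ja_j=c_1(M)-se.
\]
Suppose $c_1(M)-se\le k-1$. Then at least $s-k+1$ of the $a_j$ are zero, so the dual of this bundle has at least $s-k+1$ independent sections. These are sections of $\widetilde{G^0}(e)|_\lambda$ killed by $\partial$. Since $G^0$ is generated in degrees at least $e$, the space of sections of $\widetilde{G^0}(e)|_\lambda$ is $W^0$. We thus obtain $s-k+1$ independent elements $w\in W^0$ with $\partial_vw=0$ for all $[v]\in\lambda$; in particular they lie in $U$. So the general fiber of $\Gamma\to\PP(V/\kk x)$ has dimension at least $s-k$, and $\dim\Gamma\ge(\ell-2)+(s-k)$. This contradicts~\eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The terms of $\cD^\bullet$ are generated in degree zero, so $e\ge k\ge1$. By Theorem~\ref{thm:ext} we may compute $k$ and $e$ from the modules $\Ext^i_S(\Omega,S)$. They are unchanged by extending the field. They are also unchanged by passing to the associated essential arrangement, whose module of one-forms gives $\Omega$ on adjoining variables and a free summand. So assume that $\kk$ is algebraically closed and $\ell=r$.

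Write $\Omega\cong M\oplus\bigoplus_{j=1}^{r-s}S(d_j)$, where $M$ has rank $s$ and no graded free summand. Each $S(-d_j)$ is a summand of $D(\A,\m)$. As $\A$ is essential, $D(\A,\m)$ vanishes in degrees at most zero, so $d_j\ge1$. Proposition~\ref{prop:c1} now gives
\[
|\m|=c_1(\Omega)\ge se+k+r-s\ge(k+1)(e-1)+k+r=(k+1)e+r-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $(\A,\m)$ is free, all higher cohomology vanishes by Theorem~\ref{thm:ext}. If it is not free, there is a least $k\ge1$ with $H^k(\cD^\bullet)\ne0$. This $k$ satisfies (a) and (b) by Theorem~\ref{thm:pdim}, and it satisfies (c) by Theorem~\ref{thm:first}. So it is relevant.

Now let $\A$ be essential. For any prime $P$, Theorem~\ref{thm:ext} and~\eqref{eq:local} give
\[
H^k(\cD^\bullet)_P\cong\Ext^k_S(\Omega_{X(P)},S)_P.
\]
Hence local freeness implies that all higher cohomology has finite length. Conversely, suppose $H^k(\cD^\bullet)$ has finite length for every relevant $k$, and let $X\ne\{0\}$ be a flat. For such $k$ the module $\Ext^k_S(\Omega_X,S)$ is defined over $X$ and vanishes at $I(X)$, so it is zero by Lemma~\ref{lem:CM}. Every integer relevant for $\A_X$ is relevant for $\A$. Thus $\A_X$ is free by the first paragraph.
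\end{proof}

\begin{cor}\label{cor:finite}
A multi-arrangement $(\A,\m)$ of rank $r$ is free if and only if the vector space $H^k(\cD^\bullet)_d$ is zero whenever $k\ge1$ satisfies \textup{(a)} and \textup{(b)} and
\[
0\le d\le\tfrac12(|\m|-r+1)-k.
\]
\end{cor}
\begin{proof}
If $(\A,\m)$ is not free, take a pair $(i,d)$ attaining the minimum $e$ in Theorem~\ref{thm:first}. Then $d\ge0$ and $2(i+d)\le|\m|-r+1$, and $i$ satisfies (a) and (b) by Theorem~\ref{thm:pdim}. The other direction follows from Theorem~\ref{thm:ext}.
\end{proof}

\section{Extremal arrangements}\label{sec:extremal}

In this section $\kk$ has characteristic zero. Fix $n\ge3$ and $q\ge1$, and put $e=qn-2$. Let $S=\kk[y_1,\ldots,y_n]$, with the indices of the variables read modulo $n$, and let $z=y_1+\cdots+y_n$. Define linear forms $x_a$ for $a\in\mathbb Z$ by $x_0=0$ and $x_a-x_{a-1}=y_a$. Thus $x_{a+n}=x_a+z$. Let $\A_{n,q}$ be the simple arrangement defined by $z$ and the forms
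\[
x_b-x_a\qquad(0<b-a\le e,\quad n\nmid b-a).
\]
Two pairs $(a,b)$ give the same hyperplane exactly when they differ by a multiple of $(n,n)$. So $\A_{n,q}$ has rank $n$ and
\[
|\A_{n,q}|=1+n\bigl(q(n-1)-1\bigr).
\]
It is obtained by deleting $n$ hyperplanes from the cone over an extended Shi arrangement of type $A_{n-1}$. The derivations below are cyclic counterparts of the simple-root bases of Abe and Terao~\cite{AT}. We construct them with the discrete integrals of Suyama and Yoshinaga~\cite{SY}, which build on the integral formula of Bandlow and Musiker~\cite{BM}.

\begin{prop}\label{prop:shi}
The only non-zero higher cohomology module of $\cD^\bullet(\A_{n,q})$ is $H^{n-2}$. It is one-dimensional and lies in degree $e-(n-2)$.
\end{prop}
\begin{proof}
For $f\in S[t]$ there is a polynomial $\widehat f\in S[t]$, unique up to adding an element of $S$, with $\widehat f(t+z)-\widehat f(t)=zf(t)$. For $j\in\mathbb Z$, define a derivation $\Theta_j(f)$ by $\Theta_j(f)(z)=0$ and
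\begin{equation}\label{eq:Theta}
\Theta_j(f)(x_b-x_a)=\widehat f(x_b)-\widehat f(x_a)
\end{equation}
for $j+1\le a,b\le j+n$. This is well defined because $z,y_{j+2},\ldots,y_{j+n}$ is a basis of $S_1$, and it is $S$-linear in $f$. If $f(x_a)=0$, then $\widehat f(x_{a+n})=\widehat f(x_a)$. So if $f$ vanishes at $x_{j+1},\ldots,x_{j+u}$, then~\eqref{eq:Theta} holds for all $j+1\le a,b\le j+u+n$.

Put
\[
g_j=\prod_{a=j+1}^{j+e}(t-x_a),\qquad h_j=(t-x_j)g_j,\qquad\theta_j=\Theta_j(g_j),\qquad\eta_j=\Theta_{j-1}(h_j).
\]
Every defining form of $\A_{n,q}$ other than $z$ can be written as $x_b-x_a$ with $j+1\le a\le j+n$ and $a<b\le a+e$. By~\eqref{eq:Theta}, $\theta_j$ is therefore an element of degree $e+1$ in
\[
D_0=\{\theta\in D(\A_{n,q}):\theta(z)=0\}.
\]
The extended range of~\eqref{eq:Theta} also gives $\eta_j=\Theta_j(h_j)$. We have $h_j-h_{j+1}=\beta_jg_j$, where $\beta_j=x_{j+e+1}-x_j=qz-y_j$. Hence $\eta_j-\eta_{j+1}=\beta_j\theta_j$. Since $h_{j+n}(t)=h_j(t-z)$, we have $\eta_{j+n}=\eta_j$, and so
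\begin{equation}\label{eq:relation}
\beta_1\theta_1+\cdots+\beta_n\theta_n=0.
\end{equation}
The forms $\beta_1,\ldots,\beta_n$ sum to $(qn-1)z$, so they generate $S_+$.

Next we show that $\theta_1,\ldots,\theta_{n-1}$ are independent at a rational point where $z=0$ and $x_1<\cdots<x_n$. At such a point $g_j=\pi^{q-1}\pi_j$, where
\[
\pi=\prod_{a=1}^n(t-x_a),\qquad\pi_j=\frac{\pi}{(t-x_{j-1})(t-x_j)},
\]
and $\theta_j(x_b-x_a)=\int_{x_a}^{x_b}g_j\,dt$. These values are rational, so it suffices to consider a relation $\sum_{j=1}^{n-1}c_j\theta_j=0$ with rational $c_j$. Put $f=\sum c_j\pi_j$. The integral of $\pi^{q-1}f$ vanishes over each of the $n-1$ intervals $(x_a,x_{a+1})$ with $1\le a<n$, so $f$ has a root in each. As $\deg f\le n-2$, we get $f=0$. Evaluating successively at $x_0,x_1,\ldots,x_{n-2}$ shows that all $c_j$ are zero.

Let $T$ be the cokernel of the map $S(-e-2)\to S(-e-1)^n$ with entries $\beta_j$. It has projective dimension one and is locally free away from $S_+$. Since $n\ge3$, it is reflexive, of rank $n-1$. By~\eqref{eq:relation} and the previous paragraph, the $\theta_j$ define an injection $T\to D_0$. The Euler derivation splits off to give $D(\A_{n,q})\cong S(-1)\oplus D_0$, so
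\[
c_1(D_0)=1-|\A_{n,q}|=(e+2)-n(e+1)=c_1(T).
\]
The determinant of $T\to D_0$ is thus a non-zero constant. The map is an isomorphism in codimension one, and hence an isomorphism by reflexivity.

It follows that $\Omega^1(\A_{n,q})\cong S(1)\oplus T^*$, and there is an exact sequence
\[
0\to T^*\to S(e+1)^n\to S(e+2)\to\kk(e+2)\to0.
\]
By Theorem~\ref{thm:ext}, $H^i(\cD^\bullet)\cong\Ext_S^{i+2}(\kk(e+2),S)$ for $i\ge1$. This is $\kk(n-e-2)$ if $i=n-2$, and zero otherwise.
\end{proof}

Since $(n-1)e=|\A_{n,q}|-n+1$, every $\A_{n,q}$ attains equality in the second inequality of Theorem~\ref{thm:first}. The arrangements $\A_{3,q}$ show that the degree bound in Corollary~\ref{cor:finite} is attained.

Now take $q=1$ and $n\ge4$. On the hyperplane $z=0$, the forms $x_b-x_a$ with $1\le a<b\le n$ define the essential braid arrangement $\B_n$ of rank $n-1$. Let $\m_n$ assign multiplicity one to $x_b-x_a$ if $b-a\equiv\pm1\pmod n$, and multiplicity two otherwise. Then $|\m_n|=n(n-2)$. This multiplicity belongs to the family studied by Abe, Nuida, and Numata~\cite{ANN}.

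\begin{prop}\label{prop:braid}
The only non-zero higher cohomology module of $\cD^\bullet(\B_n,\m_n)$ is $H^{n-3}$.
\end{prop}
\begin{proof}
The $\theta_j$ descend to derivations $\bar\theta_j$ of $\bar S=S/zS$, with
\[
\bar\theta_j(x_b-x_a)=\int_{x_a}^{x_b}\pi_j\,dt,
\]
where we now regard $\pi_j$ as an element of $\bar S[t]$. If $b-a\not\equiv\pm1\pmod n$, then $\pi_j$ vanishes at $x_a$ or at $x_b$, so the integral is divisible by $(x_b-x_a)^2$. Hence $\bar\theta_j\in D(\B_n,\m_n)$.

The $\bar S$-module $\bar T=T/zT$ is presented by a single column whose entries generate $\bar S_+$. Since $\dim\bar S\ge3$, it is reflexive of rank $n-1$. We checked independence of $\theta_1,\ldots,\theta_{n-1}$ at a point with $z=0$, so $\bar T\to D(\B_n,\m_n)$ is injective. Both modules have $c_1=-n(n-2)$, so the map is an isomorphism. As before, $H^i(\cD^\bullet)$ is a shift of $\Ext^{i+2}_{\bar S}(\kk,\bar S)$ for $i\ge1$, and this is non-zero exactly when $i=n-3$.
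\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The arrangement $\A_{k+2,1}$ and the multi-arrangement $(\B_{k+3},\m_{k+3})$ both have rank $k+2$. By Propositions~\ref{prop:shi} and~\ref{prop:braid}, the only non-zero higher cohomology of either is $H^k$. Moreover
\[
\nul(\A_{k+2,1})=k^2+k-1,\qquad\nul(\B_{k+3})=\binom{k+2}{2}.
\]
So the first gives equality in (c), and one of the two gives equality in (b).

For $r>k+2$, adjoin $r-k-2$ new variables and their coordinate hyperplanes, each with multiplicity one. This extends scalars in $\Omega^1$ and adds a free summand. It changes neither $|\A|-r$, nor $|\m|-r$, nor the set of indices of non-zero cohomology modules.
\end{proof}

\section{Concluding remarks}

Conditions (b) and (c) of Theorem~\ref{thm:main} play different roles. If (b) fails, then $H^k(\cD^\bullet)$ vanishes outright. If (c) fails, we have shown that $H^k(\cD^\bullet)$ cannot be the \emph{first} non-zero higher cohomology module. That is all the freeness criterion requires, but we have not been able to decide whether outright vanishing holds here too.

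\begin{ques}
Does $\pdim\Omega^1(\A,\m)\ge k\ge1$ imply $|\m|-r(\A)\ge k^2+k-1$?
\end{ques}

Theorem~\ref{thm:pdim} gives a positive answer for $k\le2$. For larger $k$, our results place the least nullity of a simple complex arrangement with $\pdim\Omega^1\ge k$ between $\binom{k+2}{2}$ and $k^2+k-1$.

\end{document}
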